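\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Li}{\mathrm{Li}_2}

\title{Fit-Independent Limits on p+p Elastic Scattering\\
from ISR to LHC Energies in the Quark-Diquark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limits on p+p elastic scattering are derived in the quark-diquark model of
Bialas and Bzdak, including its real extended version and its L\'evy
generalization with index $\alpha_L\ge1.9$. They hold to all orders of multiple
scattering, for all parameters that keep the collision probabilities at or below
one. If the diquark is a single entity, the absorptive model obeys
$\sigma_{el}/\sigma_{tot}<2/7\approx0.286$, while values above $0.271$ are
reached. A real part of the fitted size raises the limit only to $0.29$. The
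TOTEM result at 13 TeV, $0.281\pm0.009$, lies at this ceiling. Shadowing in the
Gaussian model has a sharp maximum of $39.8\,\%$. The quark-quark cross section
is bracketed without any fit: the central values of the data give $3.5$--$6.0$ mb
at 23.5 GeV and $13.1$--$14.8$ mb at 13 TeV. The rise of the p+p cross sections
therefore cannot come from unchanged constituents in a growing proton.
\end{abstract}

\section{Introduction}

Elastic p+p scattering at high energy is mainly the shadow of inelastic
collisions. Its share of the total cross section measures the blackness of the
colliding protons, and equals $1/2$ for a black disc. If the proton consists of
a few partly transparent constituents, one may ask how black it can become, and
what a measured blackness implies for the constituents.

We study these questions in the quark-diquark model of Bialas and Bzdak (BB)
\cite{BB}. Nemes and Cs\"org\H{o} \cite{NC} fitted this model to ISR and 7 TeV
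data. They reported a growing proton with constituents of nearly constant size,
a hint of stronger shadowing at the LHC, and an unacceptable fit quality at
7 TeV. A real part was later added to the amplitude \cite{aBB,ReBB}. Fits with
the resulting ReBB model gave growing constituents \cite{ReBB}, and they
describe the dip region up to 8 TeV \cite{CS,SC}. At 13 TeV the ReBB fit fails,
and it misses the measured integrated cross sections \cite{CS}.

To extend the range of validity, Cs\"org\H{o}, Hegyi and Szanyi replaced the
Gaussians by L\'evy-stable distributions \cite{LBB}. Only the single scattering
terms of this LBB model were evaluated there. A simplified version gives the
stability index $\alpha_L=1.959\pm0.002$, while the comparison of the full model
with data was left as the next step \cite{LBB2}.

The conclusions of these studies rest on fits with particular shapes. A classic
statement of a different kind is due to Van Hove \cite{VH}: a purely absorptive
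amplitude with a single Gaussian inelastic profile has
$\sigma_{el}/\sigma_{tot}\le1-1/(4-4\ln2)\approx0.185$. Recently Li \cite{Li}
obtained parameter-free tests at the dip for opacities of a fixed shape. In both
cases scale invariance leaves only one parameter. The profile of the
quark-diquark model has no fixed shape, since it is an average over correlated
positions of the constituents. We are not aware of an earlier limit on its
elastic fraction below the black disc value.

In this work we show that the largest elastic fraction of the absorptive model
lies between $0.271$ and $2/7$. We also find the maximal shadowing and bound the
quark-quark cross section from both sides. The bounds cover the full LBB model
and allow arbitrary correlations between the constituents. No new fit is made,
and every constant is evaluated from the closed formulas in the Appendix.

Section \ref{sec:model} specifies the model, for a single-entity and for a
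composite diquark. Section \ref{sec:tools} derives two inequalities for the
opacity. Section \ref{sec:main} contains the main results. They are applied to
ISR and LHC data and checked against earlier fits in Section \ref{sec:data}. We
conclude in Section \ref{sec:concl}.

\section{Elastic scattering in the quark-diquark model and its extensions}
\label{sec:model}

Let $e$ label the pairs formed by one constituent from each proton, and let
$\vec\xi_e$ be the difference of their transverse positions, each measured from
the center of its own proton. If $P_e(\vec s)$ is the probability that this pair
collides inelastically at separation $\vec s$, the inelastic p+p probability is
\begin{equation}
\sigma(\vec b)=1-\Big\langle\prod_e\big[1-P_e(\vec b-\vec\xi_e)\big]\Big\rangle ,
\qquad \sigma_{in}=\int\dd^2b\,\sigma(\vec b).
\label{glauber}
\end{equation}
The brackets denote the average over the positions. The elastic amplitude is
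\cite{ReBB}
\begin{equation}
t_{el}(\vec b)=i\Big[1-e^{i\alpha\sigma(\vec b)}\sqrt{1-\sigma(\vec b)}\Big],
\end{equation}
with $\sigma_{el}=\int\dd^2b\,|t_{el}|^2$ and
$\sigma_{tot}=\sigma_{el}+\sigma_{in}$. The absorptive model of
refs.~\cite{BB,NC} has $\alpha=0$.

The real part can be separated at once. Put
\begin{equation}
t_0=1-\sqrt{1-\sigma},\qquad \sigma^0_{el}=\int\dd^2b\;t_0^2 .
\end{equation}
Then $|t_{el}|^2=t_0^2+2\sqrt{1-\sigma}\,(1-\cos\alpha\sigma)$. Since
$2(1-\cos y)\le y^2$ and $\sigma\sqrt{1-\sigma}\le2/\sqrt{27}<0.385$,
\begin{equation}
\sigma_{el}\le\sigma_{el}^0+\delta\,\sigma_{in},\qquad\delta=0.385\,\alpha^2 .
\label{real}
\end{equation}
This holds for any phase whose modulus is at most $|\alpha|\sigma(\vec b)$.

Only two properties of the model are used below.
\begin{itemize}
\item[(A)] Each binary probability is a Gaussian or a positive mixture of
Gaussians, $P_e(\vec s)=A_e\langle e^{-s^2/a_e}\rangle_{a_e}$. Its peak value
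obeys $A_e\le h_e$, and $\int\dd^2s\,P_e=n_e\sigma_{qq}$. The constants
$h_e\le1$ and $n_e$ are specified below.
\item[(B)] The distribution of each single $\vec\xi_e$ is a positive mixture of
centered isotropic Gaussians, zero width included. Their joint distribution is
otherwise arbitrary.
\end{itemize}

\subsection{The diquark as a single entity}

Here $e=qq,qd,dq,dd$, and the model assumes $n_e=1,2,2,4$ \cite{BB,NC,ReBB,LBB}.
In the Gaussian version $P_{ij}=A_{ij}\exp[-s^2/(R_i^2+R_j^2)]$ for
$i,j\in\{q,d\}$, so that
\begin{equation}
\sigma_{qq}=2\pi A_{qq}R_q^2,\qquad 4\sigma_{qq}=2\pi A_{dd}R_d^2 .
\label{radii}
\end{equation}
The quark position $\vec s_q$ is Gaussian with a width set by $R_p$, and the
diquark is at $-\lambda\vec s_q$. Hence (B) holds for all $R_p$ and $\lambda$.

In the LBB model \cite{LBB} both $P_{ij}$ and the distribution of $\vec s_q$
have isotropic stable shapes of index $\alpha_L$. The scale of $P_{ij}$ is given
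by $S_{ij}^{\alpha_L}=R_i^{\alpha_L}+R_j^{\alpha_L}$. Such shapes are positive
mixtures of Gaussians, because $\exp(-z^{\alpha_L/2})$ is the Laplace transform
of a probability distribution \cite{Feller}. Each $\vec\xi_e$ is again stable.
Thus the shape conditions in (A) and (B) hold here too.

As the $P_e$ are probabilities, we require $A_{qq}\le1$ and
$A_{dd}\le1$.\footnote{Our $A_e$ is always the peak value. It is
$\Gamma(1+2/\alpha_L)$ times the parameter of the same name in
ref.~\cite{LBB}.} This also restricts $A_{qd}$. Indeed, $n_e/A_e$ is
proportional to $S_e^2$, and $S_{qd}^{\alpha_L}$ is the mean of
$S_{qq}^{\alpha_L}$ and $S_{dd}^{\alpha_L}$, so
\begin{equation}
\frac{2}{A_{qd}}\ge\Big(\frac{1+2^{\alpha_L}}{2}\Big)^{2/\alpha_L}.
\end{equation}
The right side is a power mean of 1 and 4, so it increases with $\alpha_L$. It
equals $2.5$ at $\alpha_L=2$ and $2.4757\ldots$ at $\alpha_L=1.9$. Therefore (A)
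holds with $h_e=1,h,h,1$, where
\begin{equation}
h=0.8\quad\text{for }\alpha_L=2,\qquad
h=0.81\quad\text{for }1.9\le\alpha_L\le2 .
\end{equation}
For any other index one can take $h=1$.

\subsection{The diquark as a composite object}

In this variant \cite{BB,NC} each factor $1-P_{qd}$, $1-P_{dq}$ and $1-P_{dd}$
is itself an average of a product of quark-quark factors, over Gaussian
positions inside the diquark. Give each factor its own independent copy of these
internal positions. Then eq.~(\ref{glauber}) becomes an average of nine
quark-quark factors with centered Gaussian displacements. Properties (A) and (B)
hold with nine pairs and $n_e=h_e=1$.

\section{Two inequalities for the opacity}
\label{sec:tools}

A profile with peak $A_e\le h_e$ is a smeared profile with peak $h_e$:
\begin{equation}
A_e\,e^{-s^2/a_e}=h_e\av{e^{-(\vec s-\vec u_e)^2/a_e'}}_{\vec u_e},
\qquad a_e'=a_eA_e/h_e .
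\end{equation}
Here $\vec u_e$ has a density proportional to $\exp[-u^2/(a_e-a_e')]$, and
$\vec u_e=0$ if $A_e=h_e$. We take the pairs $(a_e,\vec u_e)$ independent of
each other and of the positions, and include them in the average from now on.
The product in eq.~(\ref{glauber}) is linear in each of its factors, so
\begin{equation}
1-\sigma(\vec b)=\av{e^{-\omega(\vec b)}},\qquad \omega=\sum_e\omega_e,\qquad
\omega_e=-\ln\Big[1-h_e\,e^{-(\vec b-\vec\xi_e-\vec u_e)^2/a_e'}\Big].
\label{omega}
\end{equation}
We compare the fluctuating opacity $\omega$ with the reference opacity
\begin{equation}
\omega^*(x)=\sum_e\omega_e^*(x),\qquad
\omega_e^*(x)=-\ln\big[1-h_e\,e^{-h_ex/n_e}\big],\qquad x>0 .
\label{ref}
\end{equation}
With $x=\pi b^2/\sigma_{qq}$, it describes concentric Gaussian collisions with
the largest allowed peaks. It has no free parameter. We write $y_+=\max(y,0)$.

\subsection{Comparison with concentric constituents}

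The first inequality applies a classical rearrangement argument
\cite{Lorentz,MN} jointly to the impact parameter and the configuration.

\medskip\noindent\textbf{Lemma 1.} \emph{Assume (A). If $\Phi$ is convex on
$[0,\infty)$, has bounded slope, and $\Phi(0)=0$, then}
\begin{equation}
\int\dd^2b\,\av{\Phi(\omega)}\le\sigma_{qq}\int_0^\infty\dd x\,\Phi(\omega^*),
\label{lemma1}
\end{equation}
\emph{with equality for linear $\Phi$.}

\medskip\noindent\emph{Proof.} For $c>0$ the region $\omega_e>c$ is a disc of
area $\pi a_e'\,[\ln(h_e/(1-e^{-c}))]_+$. By (A),
$\pi\langle a_e'\rangle=n_e\sigma_{qq}/h_e$. So the mean area is $\sigma_{qq}$
times the length of the interval where $\omega_e^*>c$. Integrating over $c$ from
any $c_e\ge0$ to infinity gives
\begin{equation}
\int\dd^2b\,\av{(\omega_e-c_e)_+}=\sigma_{qq}\int_0^\infty\dd x\,(\omega_e^*-c_e)_+ .
\label{level}
\end{equation}
The choice $c_e=0$ proves the linear case.

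Given $c>0$, let $x_c$ solve $\omega^*(x_c)=c$ and put $c_e=\omega_e^*(x_c)$.
Then $(\omega-c)_+\le\sum_e(\omega_e-c_e)_+$. For the starred functions this is
an equality, because all $\omega_e^*-c_e$ change sign at $x_c$. With
eq.~(\ref{level}) this proves the lemma for $\Phi=(\omega-c)_+$. Every admissible
$\Phi$ is a linear function plus a positive superposition of these functions.
\hfill$\square$

\subsection{The shape of the mean opacity}

Let $\Lambda(\vec b)=\langle\omega(\vec b)\rangle$. Jensen's inequality gives
$1-\sigma\ge e^{-\Lambda}$, that is,
\begin{equation}
t_0\le1-e^{-\Lambda/2}.
\label{jensen}
\end{equation}
The second inequality expresses that $\Lambda$ cannot have a sharper edge than a
Gaussian. The last step of its proof is the standard argument of Hardy's lemma.

\medskip\noindent\textbf{Lemma 2.} \emph{Assume (A) and (B). Let $f$ be
continuous, with $f(w)/w$ bounded, and suppose that}
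\begin{equation}
D(z)\equiv\int_0^z f(w)\,\frac{\dd w}{w}\le0\qquad\text{for all }z>0 .
\label{D}
\end{equation}
\emph{Then $\int\dd^2b\,f(\Lambda)\le0$.}

\medskip\noindent\emph{Proof.} Expanding the logarithm in eq.~(\ref{omega})
gives a series of Gaussians with positive coefficients. By (B), averaging any of
them over $\vec\xi_e+\vec u_e$ gives a positive mixture of Gaussians centered at
$\vec b=0$. Correlations do not enter, since $\Lambda$ is a sum over $e$.

Hence $\Lambda$ is a positive mixture of decaying exponentials in $y=\pi b^2$.
Its integral is finite by Lemma 1. So for $y>0$ it is smooth and decreases
strictly to zero, and $\Lambda\Lambda''\ge\Lambda'^2$ by the Cauchy--Schwarz
inequality. It follows that $\ell=\Lambda/|\Lambda'|$ is non-decreasing in $y$,
and so non-increasing as a function of $w=\Lambda$.

Set $\ell(w)=0$ for $w\ge\Lambda(0)$. For $v>0$ the set where $\ell(w)>v$ is an
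interval from $0$ to some $z_v$. Changing variables,
\begin{equation}
\int_0^\infty f(\Lambda)\,\dd y=\int_0^\infty f(w)\,\ell(w)\,\frac{\dd w}{w}
=\int_0^\infty D(z_v)\,\dd v\le0 .
\end{equation}
All integrals converge absolutely, and $z_v$ is finite, because
$\int\ell\,\dd w=\int\Lambda\,\dd y<\infty$. \hfill$\square$

\section{Limits valid for all parameter values}
\label{sec:main}

Two integrals of the reference opacity appear repeatedly:
\begin{equation}
C=\int_0^\infty\big(1-e^{-\omega^*}\big)\,\dd x,\qquad
I=\int_0^\infty\omega^*\,\dd x .
\end{equation}
Lemma 1 with $\Phi=e^{-\omega}-1$, and the inequality
$1-\prod(1-P_e)\le\sum P_e$, give
\begin{equation}
C\,\sigma_{qq}\le\sigma_{in}\le9\,\sigma_{qq}.
\label{genin}
\end{equation}
The Appendix verifies condition (\ref{D}) for
\begin{equation}
f_1(w)=\big(1-e^{-w/2}\big)^2-0.17\,w .
\end{equation}
By eq.~(\ref{jensen}), Lemma 2 and the linear case of Lemma 1,
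\begin{equation}
\sigma_{el}^0\le0.17\int\dd^2b\,\Lambda=0.17\,I\,\sigma_{qq}.
\label{genel}
\end{equation}

We measure the shadowing of the whole p+p collision by
\begin{equation}
\eta=1-\frac{\sigma_{in}}{9\sigma_{qq}},
\end{equation}
the fraction by which $\sigma_{in}$ falls short of the sum of the constituent
cross sections. Ref.~\cite{NC} used the analogous measure for the sub-collisions
of a composite diquark.

\subsection{Limits for a single-entity diquark}

\textbf{Theorem.} \emph{Assume (A) and (B) with $n_e=1,2,2,4$ and
$h_e=1,0.81,0.81,1$. This includes the BB and ReBB models and the LBB model with
$\alpha_L\ge1.9$, for all parameters with $P_e\le1$. Then}
\begin{equation}
\frac{\sigma_{el}}{\sigma_{in}}<\frac25+\delta ,\qquad\eta<0.40,
\label{ceiling}
\end{equation}
\begin{equation}
\max\Big\{\frac{\sigma_{in}}9,\ \frac{\sigma_{el}-\delta\,\sigma_{in}}{2.32}\Big\}
\le\sigma_{qq}\le\frac{\sigma_{in}}{5.40}.
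\label{window}
\end{equation}
\emph{In particular $\sigma_{el}/\sigma_{tot}<2/7$ for $\alpha=0$, and
$\sigma_{el}/\sigma_{tot}<0.29$ for $|\alpha|\le0.13$.}

\emph{In the Gaussian model the largest shadowing is $\eta=0.3979\ldots$,
reached at $A_{qq}=1$, $R_d=2R_q$, $R_p\to0$. At this point
$\sigma_{el}/\sigma_{tot}>0.271$.}

\medskip\noindent\emph{Proof.} For $h=0.81$ the Appendix gives $C>5.405$ and
$I<13.633$. Equations (\ref{real}), (\ref{genin}) and (\ref{genel}) then yield
eq.~(\ref{window}) and $\eta<0.40$.

For the elastic fraction, put $r=2/7$ and $\kappa=1-r=5/7$. We split the
integrand into a gain from the dark core and a loss that extends over the grey
edge:
\begin{equation}
t_0^2-2rt_0=(t_0-r)_+^2-H(t_0),\qquad H(t_0)=r^2-(r-t_0)_+^2 .
\label{split}
\end{equation}

Consider first the loss. In terms of $S=1-\sigma=\langle e^{-\omega}\rangle$,
\[
-H(t_0)=G(S)\equiv\big(\sqrt S-\kappa\big)_+^2-r^2 .
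\]
The function $G$ is convex: it is continuously differentiable, constant for
$S<\kappa^2$, and $G''=\kappa/(2S^{3/2})$ above that point. Hence
$-H(t_0)\le\langle\Phi(\omega)\rangle$ with
$\Phi(\omega)=(e^{-\omega/2}-\kappa)_+^2-r^2$. This $\Phi$ is convex in $\omega$
as well, and $\Phi(0)=0$. Lemma 1 gives
\begin{equation}
\int\dd^2b\,H(t_0)\ge N\sigma_{qq},\qquad
N=\int_0^\infty H\big(1-e^{-\omega^*/2}\big)\,\dd x .
\label{edge}
\end{equation}

For the gain we use
\begin{equation}
f_2(w)=\big(\kappa-e^{-w/2}\big)_+^2-k\,(w-0.4)_+,\qquad k=0.0785 ,
\end{equation}
which also satisfies condition (\ref{D}), as shown in the Appendix. Apply in
turn eq.~(\ref{jensen}), Lemma 2, Jensen's inequality and Lemma 1:
\begin{align}
\int\dd^2b\,(t_0-r)_+^2
&\le\int\dd^2b\,\big(\kappa-e^{-\Lambda/2}\big)_+^2
 \le k\int\dd^2b\,(\Lambda-0.4)_+\notag\\
&\le k\int\dd^2b\,\av{(\omega-0.4)_+}\le kM\sigma_{qq},
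\label{core}
\end{align}
where $M=\int_0^\infty(\omega^*-0.4)_+\,\dd x$.

The Appendix gives $N>0.784$ and $M<9.924$, so $kM<0.780<N$. The integral of
eq.~(\ref{split}) is therefore negative. Since
$2\int\dd^2b\,t_0=\sigma_{in}+\sigma_{el}^0$, this reads
$\sigma_{el}^0<\frac27(\sigma_{in}+\sigma_{el}^0)$, or
$\sigma_{el}^0<\frac25\sigma_{in}$. Equation (\ref{real}) completes the proof of
eq.~(\ref{ceiling}).

In the Gaussian model, eq.~(\ref{genin}) holds with $h=0.8$, where
$C=5.41818\ldots$ At $A_{qq}=1$, $R_d=2R_q$, $R_p\to0$ the opacity is exactly
$\omega^*$, so the bound $\eta\le1-C/9$ is sharp. The Appendix shows that
$\sigma_{tot}>7.435\,\sigma_{qq}$ there. Hence
$\sigma_{el}/\sigma_{tot}>1-5.4182/7.435>0.271$. \hfill$\square$

\medskip
A ceiling well below $1/2$ survives weaker assumptions. Take $\alpha=0$ for
brevity.

\emph{Arbitrary wave function.} Property (B) enters only through Lemma 2. Without
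it, use the pointwise inequality $(\kappa-e^{-w/2})_+^2\le0.095\,(w-0.4)_+$ in
eq.~(\ref{core}). This inequality holds because the only local maximum of the
difference on $w>0.4$ is at $e^{-w/2}=0.17672$, where it equals $-0.0023$. Then
$\frac57\sigma_{el}\le\frac27\sigma_{in}+0.159\,\sigma_{qq}$, and
eq.~(\ref{genin}) gives $\sigma_{el}/\sigma_{tot}<0.307$.

\emph{Arbitrary L\'evy index.} For $h=1$ one has $C>5.198$ and $I=3\pi^2/2$.
Equations (\ref{genin}) and (\ref{genel}) give
$\sigma_{el}/\sigma_{tot}<0.327$ for every $0<\alpha_L\le2$.

\subsection{Limits for a composite diquark}

For $m$ pairs with $n_e=h_e=1$ one has $e^{-\omega^*}=(1-e^{-x})^m$, so
$C=1+\frac12+\dots+\frac1m$ and $I=m\pi^2/6$. Applying Lemma 1 with $m=2,4,9$
gives
\begin{equation}
\frac{\sigma_{qd}}{\sigma_{qq}}\ge\frac32,\qquad
\frac{\sigma_{dd}}{\sigma_{qq}}\ge\frac{25}{12},\qquad
\frac{\sigma_{in}}{\sigma_{qq}}\ge\frac{7129}{2520}.
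\end{equation}
All three are equalities at $A_{qq}=1$, $R_d=R_q$, $R_p\to0$. Equations
(\ref{real}) and (\ref{genel}) give
\begin{equation}
\sigma_{qq}\ge\frac{\sigma_{el}-\delta\,\sigma_{in}}{2.52}.
\label{comp}
\end{equation}
For $\alpha=0$ these bounds imply $\sigma_{el}/\sigma_{tot}<0.472$, so this
variant cannot become a black disc either. It can, however, exceed $2/7$. At the
point just given,
\[
\sigma_{tot}=4\Big(1+\frac13+\frac15+\frac17+\frac19-\ln2\Big)\sigma_{qq},
\qquad\frac{\sigma_{el}}{\sigma_{tot}}\approx0.354 .
\]
The elastic fraction can thus distinguish the two pictures of the diquark.

\section{Results for ISR and LHC data}
\label{sec:data}

We allow any $|\alpha|\le0.13$, so that $\delta<0.0066$. For comparison, the
values fitted in ref.~\cite{ReBB} are $0.02$--$0.04$ at the ISR and
$0.12\pm0.01$ in the dip region at 7 TeV. As unitarity requires in this model,
$\sigma_{in}$ is identified with the measured $\sigma_{tot}-\sigma_{el}$.

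\subsection{Elastic fraction, constituent size and shadowing}

At 13 TeV, TOTEM measured $\sigma_{el}/\sigma_{in}=0.390\pm0.017$ \cite{T13}.
The limit (\ref{ceiling}) is $0.407$, one standard deviation higher. No choice
of radii, mass ratio or correlations, and no L\'evy index $\alpha_L\ge1.9$, can
take the single-entity model beyond it. The ATLAS result at the same energy
\cite{ATLAS} corresponds to about $0.35$ and leaves more room.

Table \ref{tab} lists the limits (\ref{window}). In the Gaussian model,
eq.~(\ref{radii}) turns them into $R_q\ge\sqrt{\sigma_{qq}/2\pi}$, and the lower
limit on $R_d$ is twice as large.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\sqrt s$ & $\sigma_{el}$ [mb] & $\sigma_{in}$ [mb] & $\sigma_{qq}$ [mb]
 & $R_q$ [fm] & $\eta$ [\%]\\ \hline\hline
23.5 GeV \cite{AS} & 6.7 & 32.2 & 3.5--6.0 & $>0.23$ & 0--40\\ \hline
62.5 GeV \cite{AS} & 7.7 & 35.7 & 3.9--6.7 & $>0.25$ & 0--40\\ \hline
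2.76 TeV \cite{T276} & $21.8\pm1.4$ & $62.8\pm2.9$ & 9.2--11.7 & $>0.38$ & 24--40\\ \hline
7 TeV \cite{T78} & $25.1\pm1.1$ & $72.9\pm1.5$ & 10.6--13.5 & $>0.41$ & 23--40\\ \hline
8 TeV \cite{T78} & $27.1\pm1.4$ & $74.7\pm1.7$ & 11.4--13.9 & $>0.42$ & 27--40\\ \hline
13 TeV \cite{T13} & $31.0\pm1.7$ & $79.5\pm1.8$ & 13.1--14.8 & $>0.45$ & 32--40\\ \hline
13 TeV \cite{ATLAS} & $27.3\pm1.1$ & $77.4\pm1.1$ & 11.5--14.4 & $>0.42$ & 25--40\\ \hline
\end{tabular}
\caption{Limits for a single-entity diquark, evaluated at the central values of
the data and rounded outwards. The last row uses ATLAS data, the other LHC rows
TOTEM data. At the LHC the lower limit on $\sigma_{qq}$ carries essentially the
relative error of $\sigma_{el}$, and the upper limit that of $\sigma_{in}$. The
$R_q$ column refers to Gaussian profiles.}
\label{tab}
\end{table}

From 23.5 GeV to 13 TeV, $\sigma_{qq}$ must grow by a factor of at least
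$2.2\pm0.1$ with the TOTEM data, or $1.9\pm0.1$ with the ATLAS data. Over the
same range $\sigma_{in}$ grows by a factor of $2.4$--$2.5$. Most of the rise must
therefore occur in the constituent cross sections themselves.

Greater opacity at the fitted ISR radii is not enough. Ref.~\cite{NC} found
$R_q=0.26$--$0.35$ fm at the ISR, whereas the TOTEM data require
$R_q\ge0.411\pm0.009$ fm at 7 TeV and $R_q\ge0.457\pm0.013$ fm at 13 TeV. For a
composite diquark, eq.~(\ref{comp}) gives $R_q>0.39$ fm and $R_q>0.43$ fm.

Substantial shadowing is unavoidable at every LHC energy. With the TOTEM central
values at 13 TeV it exceeds four fifths of its largest possible value. The ISR
cross sections alone impose no positive lower limit through our bounds.

\subsection{Cross-checks with earlier fits}

The single-entity fits of ref.~\cite{NC} correspond to $\sigma_{qq}=4.1$ mb at
23.5 GeV and $5.7$ mb at 62.5 GeV, inside the windows of Table \ref{tab}. At
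7 TeV the single-entity and composite fits correspond to $9.9$ and $8.8$ mb.
Equation (\ref{genel}) then limits $\sigma_{el}$ to about 23 and 22 mb, whatever
$R_p$, $R_d$ and $\lambda$ are. The reported values, $20.3$ and $13.1$ mb, obey
these limits and fall short of the later measurement.

The ReBB fits of ref.~\cite{ReBB} have $A_{qq}=1$, with $R_q=0.27$ fm at
23.5 GeV and $R_q=0.43$--$0.45$ fm at 7 TeV. They correspond to
$\sigma_{qq}=4.6$ mb and $11.6$--$12.7$ mb, again inside the windows. The growth
of the constituent cross sections seen in those fits is thus forced by the data.
It does not depend on the Gaussian shapes, or on fixing $A_{qq}$ and $\lambda$.

The fitted parameters also show the approach to the limit. By
eq.~(\ref{radii}), the single-entity fits of ref.~\cite{NC} have $A_{dd}=0.52$
at 23.5 GeV and $A_{dd}=0.99$ at 7 TeV.

\section{Conclusion and outlook}
\label{sec:concl}

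The quark-diquark model with a single-entity diquark has a maximal blackness far
below that of a black disc. Its largest absorptive elastic fraction lies between
$0.271$ and $0.286$, and the TOTEM value at 13 TeV falls in this interval. With
a real part and a L\'evy index in the fitted ranges, the ceiling is still below
$0.29$. Shadowing is limited to $40\,\%$. The quark-quark cross section is fixed
to $\pm6\,\%$ by the TOTEM central values at 13 TeV, without a fit.

These results concern integrated cross sections and do not provide a better fit
of $\dd\sigma/\dd t$. They do not exclude the model at 13 TeV. They show that it
is near its limit there, which is consistent with the failure of the ReBB fit
but does not prove its cause. The exact maximum within the interval above
remains undetermined.

A significant measurement of $\sigma_{el}/\sigma_{tot}>0.29$ at any energy would
exclude the single-entity BB, ReBB and LBB models together, for
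$|\alpha|\le0.13$ and $\alpha_L\ge1.9$. If the elastic fraction keeps rising,
the structure of the model has to change, for example by resolving the diquark
into more constituents.

\section{Appendix}

\paragraph{The constants $C$, $I$ and $M$.}
For a single-entity diquark,
\[
e^{-\omega^*}=(1-e^{-x})(1-p)^2(1-g),\qquad p=h\,e^{-hx/2},\qquad g=e^{-x/4}.
\]
Expanding the product, with $\nu=h/2$,
\begin{align}
C=9&-\Big[\frac{2h}{1+\nu}+\frac45+h+\frac{2h}{\nu+1/4}\Big]\notag\\
&+\Big[\frac{h^2}{1+h}+\frac{2h}{\nu+5/4}+\frac{h^2}{h+1/4}\Big]
-\frac{h^2}{h+5/4}.
\end{align}
This equals $5.4182$, $5.4055$ and $5.1984$ for $h=0.8$, $0.81$ and $1$. In
terms of the dilogarithm,
\begin{equation}
W(x)\equiv\int_x^\infty\omega^*\,\dd x'=\Li(e^{-x})+\frac4h\,\Li(p)+4\,\Li(g).
\end{equation}
For $h=0.81$, $\Li(0.81)=1.095103$ gives $I=W(0)=13.63259$. Also
\[
W(6)=0.00248+0.35863+0.94797=1.30908,\qquad\omega^*(6)=0.40292 .
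\]
Every term in the expansion of $\omega^*$ decays at least as fast as $e^{-x/4}$,
so $\omega^*(6.03)<0.4$. Therefore
\begin{equation}
M\le I-W(6)-6\times0.4+0.03\times0.003<9.924 .
\end{equation}

\paragraph{The constant $N$.}
Take $h=0.81$. The function $H$ is non-decreasing, and
$1-e^{-\omega^*/2}\ge\tau\equiv1-(1-p)\sqrt{1-g}$. At $x=4.4$ one has
$p=0.136324$, $g=0.332871$ and $\tau=0.2946>r$. So the interval $[0,4.4]$
contributes $4.4\,r^2=0.35918$ to $N$.

For $x\ge4.4$ we use $H(\tau)\ge2r\tau-\tau^2=1-(1-p)^2(1-g)-2\kappa\tau$,
together with
\[
1-\sqrt{1-g}\le g/2+g^2/8+0.08\,g^3 .
\]
The latter holds at $x=4.4$, and hence for smaller $g$, because the Taylor
coefficients of the left side are positive. This gives
\begin{equation}
H(\tau)\ge\frac47p-p^2+\frac27g-\frac97pg+p^2g
-\frac{10}7(1-p)\Big(\frac{g^2}8+0.08\,g^3\Big).
\end{equation}
The integral of $p^ig^j$ over $x\ge4.4$ is its value at $4.4$ divided by
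$0.405\,i+0.25\,j$. Term by term the result is
\[
0.19234-0.02294+0.38042-0.08907+0.00584-0.04172=0.42487 .
\]
Adding the two contributions gives $N>0.784$.

\paragraph{Condition (\ref{D}) for $f_1$ and $f_2$.}
The function $f_1$ leaves zero at $w=0$ with negative slope. The function $f_2$
vanishes up to $w=0.4$ and leaves zero there with negative slope. After that,
each is first convex and then concave, so each is positive on at most one
interval. It suffices to check $D\le0$ at the right endpoint $z_1$ of that
interval. Below, $E_1$ is the exponential integral and $\gamma$ is Euler's
constant.

We have $f_1(4.9)=0.0019$ and $f_1(5)=-0.0074$, and $f_1$ decreases between
these points. Thus $D(z_1)<D(5)+0.0002$. With $E_1(2.5)=0.024915$ and
$E_1(5)=0.001148$,
\begin{equation}
D(5)=\gamma+\ln\tfrac54+2E_1(2.5)-E_1(5)-0.85=-0.00096 .
\end{equation}

Similarly $f_2(6)=0.0020$ and $f_2(6.1)=-0.0027$, and $f_2$ decreases between
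these points. Thus $D(z_1)<D(6)+0.0001$. Put $w_r=2\ln\frac75$. Then
\begin{align}
D(6)={}&\kappa^2\ln\frac6{w_r}-2\kappa\big[E_1(w_r/2)-E_1(3)\big]
+E_1(w_r)-E_1(6)\notag\\
&-k\,(5.6-0.4\ln15).
\end{align}
The values $E_1(w_r/2)=0.822182$, $E_1(w_r)=0.393612$, $E_1(3)=0.013048$ and
$E_1(6)=0.000360$ give $D(6)=0.35360-0.35457=-0.00097$. In both cases
$D(z_1)<0$.

\paragraph{The total cross section of the reference configuration.}
For $h=0.8$ one has $p=0.8\,g^{1.6}$, $e^{-x}=g^4$ and $|\dd x|=4\,\dd g/g$. Use
$\sqrt{1-e^{-x}}\le1-e^{-x}/2-e^{-2x}/8$, and let $\beta_a=B(a,3/2)$ be Euler's
beta function. Then
\begin{align}
\frac{\sigma_{tot}}{2\sigma_{qq}}
&\ge8(1-\ln2)+3.2\,\beta_{1.6}+2(\beta_4-0.8\,\beta_{5.6})
+\tfrac12(\beta_8-0.8\,\beta_{9.6})\notag\\
&=2.45482+1.15304+0.10273+0.00724>3.7175 .
\end{align}
This holds for any $\alpha$, since a real part can only increase $\sigma_{tot}$
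at fixed $\sigma(\vec b)$.

\begin{thebibliography}{99}
\bibitem{BB} A.~Bialas and A.~Bzdak, Acta Phys.\ Polon.\ B \textbf{38} (2007) 159.
\bibitem{NC} F.~Nemes and T.~Cs\"org\H{o}, \emph{First results of a detailed
analysis of p+p elastic scattering data from ISR to LHC energies in the
quark-diquark model}, arXiv:1202.2438.
\bibitem{aBB} T.~Cs\"org\H{o} and F.~Nemes, arXiv:1306.4217.
\bibitem{ReBB} F.~Nemes, T.~Cs\"org\H{o} and M.~Csan\'ad,
Int.\ J.\ Mod.\ Phys.\ A \textbf{30} (2015) 1550076.
\bibitem{CS} T.~Cs\"org\H{o} and I.~Szanyi, Eur.\ Phys.\ J.\ C \textbf{81} (2021) 611.
\bibitem{SC} I.~Szanyi and T.~Cs\"org\H{o}, Eur.\ Phys.\ J.\ C \textbf{82} (2022) 827.
\bibitem{LBB} T.~Cs\"org\H{o}, S.~Hegyi and I.~Szanyi, Universe \textbf{9} (2023) 361.
\bibitem{LBB2} T.~Cs\"org\H{o}, S.~Hegyi and I.~Szanyi, Universe \textbf{10} (2024) 127;
arXiv:2502.01911.
\bibitem{VH} L.~Van Hove, Rev.\ Mod.\ Phys.\ \textbf{36} (1964) 655.
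\bibitem{Li} J.~Li, \emph{Parameter-free bounds on single-scale unitarized Pomeron
exchange from the pp diffractive dip}, arXiv:2611.28140.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed.\ (Wiley, 1971), Sec.~XIII.6.
\bibitem{Lorentz} G.~G.~Lorentz, Amer.\ Math.\ Monthly \textbf{60} (1953) 176.
\bibitem{MN} I.~Meilijson and A.~N\'adas, J.\ Appl.\ Probab.\ \textbf{16} (1979) 671.
\bibitem{T13} G.~Antchev et al.\ (TOTEM), Eur.\ Phys.\ J.\ C \textbf{79} (2019) 103.
\bibitem{ATLAS} ATLAS Collaboration, Eur.\ Phys.\ J.\ C \textbf{83} (2023) 441.
\bibitem{AS} U.~Amaldi and K.~R.~Schubert, Nucl.\ Phys.\ B \textbf{166} (1980) 301.
\bibitem{T276} F.~Nemes (TOTEM), PoS DIS2017, 059; values as quoted in ref.~\cite{CS}.
\bibitem{T78} G.~Antchev et al.\ (TOTEM), EPL \textbf{101} (2013) 21004;
Phys.\ Rev.\ Lett.\ \textbf{111} (2013) 012001.
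\end{thebibliography}

\end{document}
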